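\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calT}{\mathcal T}
\newcommand{\ep}{\varepsilon}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\jet}{\operatorname{jet}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Eff}{\operatorname{Eff}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
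\numberwithin{equation}{section}

\title[Explicit divisors of slope less than $6$ on $\calA_g$]
{Wronskians of theta constants and\\ explicit divisors of slope less than $6$ on $\calA_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every sufficiently large $g$ we give a closed formula for a Siegel cusp form of genus $g$ and slope less than $6$. This solves the problem of exhibiting an effective divisor of slope at most $6$ on the moduli space $\calA_g$ of principally polarized abelian varieties. The form is the norm of a sum of squares of Wronskians of theta constants, and its slope is at most $5.779$ in the limit $g\to\infty$. To show that it is non-zero, we prove that the jets at the origin of second order theta functions have asymptotically maximal rank on a general abelian variety.
\end{abstract}

\maketitle

\section{Introduction}

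\subsection{The effective slope of $\calA_g$}
Let $\calA_g=\HH_g/\Sp(2g,\ZZ)$ be the moduli space of complex principally polarized abelian varieties (ppav) of dimension $g$. A non-zero Siegel cusp form $F$ of weight $a$, vanishing to order $b$ along the boundary of Mumford's partial compactification, cuts out an effective divisor of class $a\lambda-b\delta$. Here $\lambda$ is the Hodge class and $\delta$ is the boundary class. The ratio $s(F)\coloneqq a/b$ is the \emph{slope} of $F$ and of its divisor, and the infimum of all slopes is denoted $s_{\Eff}(\calA_g)$.

The canonical class has slope $g+1$, so forms of small slope govern the birational geometry of $\calA_g$; see the surveys \cite{Gr,CFM}. The number $s_{\Eff}(\calA_g)$ is known for $g\le 6$. The last two cases are $s_{\Eff}(\calA_5)=54/7$, proven in \cite{FGSV}, and $s_{\Eff}(\calA_6)=7$, recently obtained by Wang \cite{Wa}. In large genus one has
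\[
(1+o(1))\frac{2\pi^2e}{g}\le s_{\Eff}(\calA_g)\le (1+o(1))\frac{4\pi^2e}{g}\,.
\]
The upper bound comes from the method of Tai \cite{Tai}, see \cite[Theorem 5.19]{Gr}, and the lower bound is due to Bakker and Grushevsky \cite{BG}.

\subsection{Explicit divisors}
Tai's method compares the dimensions of two spaces of automorphic forms, and does not exhibit any form. The divisors that have actually been constructed have much larger slopes. The theta-null divisor, used by Freitag \cite{Fr}, has slope tending to $8$. Mumford \cite{Mu} showed in 1983 that the Andreotti--Mayer divisor, of ppav with singular theta divisor, has slope tending to $6$ from above. Harmonic theta series give slope $7$ for $g=6$ \cite{DSS} and slope $13/2$ for $g=8,12,16,24$ \cite{CT}.

Grushevsky, Ibukiyama, Mondello and Salvati Manni point out in \cite[Section 1.2]{GIMS} that there is no genus in which an explicit effective divisor of slope at most $6$ is known, and we are not aware of any later example. Their differential operators turn a form of class $a\lambda-b\delta$ into a form of slope at most $a/b+2/(bg)$. This is well suited to bounding the moving slope, but it gives no bound below the slope of the input. In this paper we construct explicit divisors of slope less than $6$ in all large genera.

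\subsection{Context}
Our forms are also obtained by differentiation, applied to all the $2^g$ second order theta constants at once. For $g=1$, the Wronskian of the two second order theta constants is a multiple of the sixth power of Dedekind's eta function, of slope $12$. For $g=2$, the $4\times4$ determinant formed by the second order theta constants and their first derivatives is a multiple of the theta-null form, of slope $10$. In higher genus the corresponding minors were studied by Sasaki \cite{Sa}, and the theta functions annihilated by these derivatives form the space $\Gamma_{00}$ of van Geemen and van der Geer \cite{GG}. The use of Taylor coefficients of theta functions to produce modular forms is classical \cite{EZ}, and so is the use of determinants of bundles of sections to produce effective divisors \cite{CH}.

We take enough derivatives to use up almost all second order theta functions. This requires derivatives whose order is proportional to $g$, and in this range the determinant acquires additional zeros along the boundary.

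\subsection{Main results}\label{sec:main}
For $a\in\QQ^g$ and $\alpha\in\NN^g$ put
\[
\Theta_a^{(\alpha)}(\tau)\coloneqq\frac1{\alpha!}\sum_{\nu\in a+2\ZZ^g}\nu^\alpha\exp\left(\tfrac{\pi i}{2}\,\nu^t\tau\nu\right),
\]
and put $\Theta_a^{(\alpha)}=0$ if $\alpha\in\ZZ^g$ has a negative entry. For $|\alpha|$ even, this is a constant multiple of a partial derivative of order $|\alpha|/2$ of the theta constant $\Theta_a^{(0)}$. The second order theta constants are those with $a\in\Sigma\coloneqq\{0,1\}^g$.

The size of our determinants is fixed by elementary arithmetic. Set
\[
n_i\coloneqq\binom{g+i-1}{i},\qquad d_i\coloneqq n_i+n_{i-2}+n_{i-4}+\cdots,\qquad \eta\coloneqq g^{-1/30},
\]
with $n_i=d_i=0$ for $i<0$. For even integers $0\le k\le m$ with $k\le g^{1/8}$, let
\[
\kappa=\kappa(k,m)\coloneqq\frac{2^gn_k}{d_m-d_{k-2}}\,.
\]
We call such a pair $(k,m)$ \emph{balanced} if $\frac1{20}\le\kappa\le20$, and \emph{admissible} if $1-2\eta\le\kappa\le1-\eta$. Admissible pairs exist for all $g\ge10^{100}$ by Lemma~\ref{lm:admissible}. Take the lexicographically first one, and set
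\[
L\coloneqq\lfloor(1-\eta)2^g\rfloor,\qquad L'\coloneqq d_m-n_kL,\qquad
\Sigma'\coloneqq\left\{\tfrac1{m+2},\tfrac2{m+2},\dots,\tfrac{m+1}{m+2}\right\}^g .
\]
For subsets $S\subset\Sigma$ and $S'\subset\Sigma'$ with $L$ and $L'$ elements respectively, consider the $d_m\times d_m$ determinant
\[
W_{S,S'}\coloneqq\det\Bigl(\ \Theta_\sigma^{(\alpha-\beta)}\ \Big|\ \Theta_a^{(\alpha)}\ \Bigr).
\]
Its rows are indexed by the $\alpha\in\NN^g$ with $|\alpha|\le m$ even. Its columns are indexed by the pairs $(\sigma,\beta)$ with $\sigma\in S$, $\beta\in\NN^g$, $|\beta|=k$, and by the $a\in S'$. Finally, define
\begin{equation}\label{eq:Phi}
\Phi_g\coloneqq\sum_{S,S'}W_{S,S'}^2\,,\qquad
w\coloneqq\frac{d_m}2+\frac1g\Bigl(\sum_{i\le m,\ i\text{ even}}i\,n_i-k\,n_kL\Bigr).
\end{equation}

Let $\mu=0.29381\dots$ be the positive solution of $(1+\mu)^{1+\mu}=2\mu^\mu$, and let $x\coloneqq\mu/(1+\mu)=0.22709\dots$

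\begin{mainthm}\label{thm:A}
Let $g\ge10^{100}$.
\begin{itemize}
\item[(i)] The function $\Phi_g$ is a non-zero modular form of weight $2w$ for a subgroup of finite index of $\Sp(2g,\ZZ)$.
\item[(ii)] The product $F_g$ of the conjugates of $\Phi_g$ under $\Sp(2g,\ZZ)$ is a cusp form for $\Sp(2g,\ZZ)$, of slope
\[
s(F_g)<5.94\,.
\]
\item[(iii)] As $g\to\infty$,
\[
\limsup s(F_g)\le\frac{\frac12+\mu}{\frac18+\frac{x^3}{(1-x^2)(1-x^4)}}=5.778\dots
\]
\end{itemize}
\end{mainthm}

The explicit divisors mentioned above compare as follows.
\begin{center}
\begin{tabular}{c|c|c}
divisor & genus & slope\\ \hline
theta-null & $g\ge2$ & $8+2^{3-g}$\\
harmonic theta series & $g=6$ & $7$\\
harmonic theta series & $g=8,12,16,24$ & $13/2$\\
Andreotti--Mayer & $g\ge4$ & greater than $6$, with limit $6$\\
$\{F_g=0\}$ & $g\ge10^{100}$ & less than $5.94$
\end{tabular}
\end{center}

The constant in (iii) arises in the following way. On average a row of $W_{S,S'}$ has weight about $\frac12+\mu$. Half of the second order theta functions vanish to order $\frac14$ at the boundary, which contributes $\frac18$ per row. This alone would give slope $4+8\mu=6.35\dots$ However, in the limit almost all columns satisfy the differential equation $\partial^3f/\partial z_g^3=\partial f/\partial z_g$. On jets this is a linear condition of codimension about $x^3d_m$, and the resulting additional vanishing brings the slope below $6$.

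The main difficulty is to prove that $\Phi_g\not\equiv0$. This is an interpolation problem at the critical size, where the number of conditions is almost equal to the number of functions. We solve it in Theorem~\ref{thm:rank}, whose simplest case is the following statement about the linear system $|2\Theta|$. Here $\Theta$ is a symmetric theta divisor. All sections of $2\Theta$ are even, so that vanishing to order greater than an even number $m$ at the origin imposes at most $d_m$ conditions.

\begin{mainthm}\label{thm:B}
Let $(A,\Theta)$ be a general ppav of dimension $g\ge10^{100}$, and let $\mathfrak m_0$ be the ideal sheaf of the origin. Then for every even $m\ge0$
\[
0\le h^0\bigl(A,\mathcal O_A(2\Theta)\otimes\mathfrak m_0^{m+1}\bigr)-\max\{0,\,2^g-d_m\}\le g^{-1/5}\,2^g .
\]
\end{mainthm}

To prove this, we choose the period matrix at random from a finite set, and show that the moments of the singular values of the matrix of jets are close to those of the Marchenko--Pastur law \cite{MP}. The moments are sums over self-orthogonal codes. Such sums are familiar from the invariant theory of the Clifford group \cite{Ru,GNW}, and Marchenko--Pastur laws for other matrices with little randomness were found in \cite{BT}. We estimate the contribution of each code by means of its minimal trellis, a tool from coding theory \cite{For}.

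\begin{rem}
Theorem~\ref{thm:A} does not improve the bounds on $s_{\Eff}(\calA_g)$, and we do not obtain explicit divisors whose slopes tend to zero. The threshold $10^{100}$ is chosen to keep the estimates short, and we have not tried to optimize it.
\end{rem}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects the facts about theta functions and binomial coefficients that we need. In Section~\ref{sec:wronskians} we compute the weight of the Wronskians, bound their vanishing order, and deduce Theorems~\ref{thm:A} and~\ref{thm:B} from Theorem~\ref{thm:rank}. In Section~\ref{sec:random} we prove a moment estimate for random matrices built from quadratic phases. In Section~\ref{sec:rank} we apply it to theta functions and prove Theorem~\ref{thm:rank}.

\section{Theta functions and spaces of jets}\label{sec:prelim}
From now on $g\ge10^{100}$, so that $\eta<5\cdot10^{-4}$.

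\subsection{Theta functions}
For $a\in\QQ^g$ and $z\in\CC^g$ let
\[
\Theta_a(\tau,z)\coloneqq\sum_{\nu\in a+2\ZZ^g}\exp\left(\tfrac{\pi i}2\,\nu^t\tau\nu+\nu^tz\right)=\sum_\alpha\Theta_a^{(\alpha)}(\tau)\,z^\alpha .
\]
Our variable $z$ is $2\pi i$ times the customary one. For an integer $l\ge1$, let $V_l$ be the $\CC$-span of the analogous series in which $\nu$ runs over a coset of $2l\ZZ^g$ in $\frac1l\ZZ^g$. These are the standard theta functions of order $2l^2$, evaluated at $z/l$. The space $V\coloneqq V_1$ has basis $\{\Theta_\sigma\}_{\sigma\in\Sigma}$. It consists of even functions of $z$, and for fixed $\tau$ it is the space of sections of $2\Theta$. For $a\in\Sigma'$ we have $\Theta_a\in V_{m+2}$.

For $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Sp(2g,\ZZ)$ write $M=C\tau+D$ and $Q(z)=\frac1{2\pi i}z^tM^{-1}Cz$. Fix a holomorphic branch of $\det(M)^{1/2}$, and set
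\[
(f|\gamma)(\tau,z)\coloneqq\det(M)^{-1/2}e^{-Q(z)}f\bigl(\gamma\cdot\tau,(M^t)^{-1}z\bigr).
\]
We use the classical transformation law of theta functions of even order in the following form; see \cite[Chapters II and V]{Ig}.

\begin{thm}\label{thm:transformation}
For every $l\ge1$ and $\gamma\in\Sp(2g,\ZZ)$, the map $f\mapsto f|\gamma$ is a linear automorphism of $V_l$. It equals $\pm\mathrm{id}$ for all $\gamma$ in a subgroup of finite index, which depends on $l$.
\end{thm}

\subsection{Norms and vanishing orders}\label{sec:norm}
For $\tau^0\in\HH_g$ and $t\ge0$, let $\tau(t)$ be obtained from $\tau^0$ by adding $it$ to the last diagonal entry, and put $q=e^{-2\pi t}$. We say that a function $\Phi$ on $\HH_g$ has \emph{order at least $b$} if $\Phi(\tau(t))=O(q^b)$ as $t\to\infty$, for every $\tau^0$. For a Siegel modular form, the Fourier--Jacobi expansion shows that this is equivalent to vanishing to order at least $b$ along the boundary.

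Suppose that $\Phi\not\equiv0$ is holomorphic and has only finitely many distinct \emph{conjugates} $\det(C\tau+D)^{-a}\Phi(\gamma\cdot\tau)$, where $a$ is a positive integer. Their product $\Nm(\Phi)$ is a non-zero modular form for $\Sp(2g,\ZZ)$. If every conjugate has order at least $b>0$, then $\Nm(\Phi)$ is a cusp form and
\begin{equation}\label{eq:norm}
s(\Nm(\Phi))\le a/b\,.
\end{equation}

\subsection{Dimensions of spaces of jets}
Let $E_i$ be the space of homogeneous polynomials of degree $i$ in $z_1,\dots,z_g$, and let $J_i\coloneqq E_i\oplus E_{i-2}\oplus\cdots$. Thus $\dim E_i=n_i$ and $\dim J_i=d_i$. For a power series $f$, we denote by $\jet_i(f)\in J_i$ the sum of its terms of degrees $i,i-2,\dots$

\begin{lm}\label{lm:numerics}
The following estimates hold.
\begin{itemize}
\item[(i)] There is $c_g>0$ with $|\log(c_gx^{-\mu g})-g\log2|\le3\log g$ such that
\[
|\log d_i-\log(c_gx^{-i})|\le g^{-1/3}\qquad\text{whenever }|i-\mu g|\le2g^{1/4}.
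\]
\item[(ii)] If $0\le k\le g^{1/8}$, then $d_{k-2}\le n_k\le\exp(\frac12g^{1/6})$.
\item[(iii)] If $(k,m)$ is balanced, then $|m-\mu g|\le g^{1/4}$ and $x^{-m}(1-x)^{-g}\le2^g\exp(2g^{1/4})$.
\end{itemize}
\end{lm}

\begin{proof}
(i) Let $H(t)=(1+t)\log(1+t)-t\log t$, so that $H(\mu)=\log2$. The binomial coefficient $\binom{g+i}{i}=\frac{g+i}gn_i$ lies between $e^{gH(i/g)}/(g+i+1)$ and $e^{gH(i/g)}$. Hence $|\log n_{i_0}-g\log2|\le2\log g$ for $i_0=\lfloor\mu g\rfloor$.

We have $n_{i-1}/n_i=i/(g+i-1)$. For $|i-\mu g|\le3g^{1/4}$, the logarithm of this ratio is within $10g^{-3/4}$ of $\log x$, and so $\log n_i$ is within $31g^{-1/2}$ of $\log(n_{i_0}x^{i_0-i})$. For smaller $i$ the ratio is less than $\frac14$. Summing the geometric series gives the claim, with $c_g=n_{i_0}x^{i_0}/(1-x^2)$.

(ii) We have $n_{i-2}\le\frac12n_i$ for $i\le k$, and $n_k\le g^k$, and $2\log g\le g^{1/24}$.

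(iii) For a balanced pair, (ii) gives $2^g/20\le d_m\le21\cdot2^gn_k$. Since $d_i$ increases along even $i$, the first inequality follows from (i) and (ii). The second then follows from $x^{-\mu g}(1-x)^{-g}=e^{gH(\mu)}=2^g$ and $\log(1/x)<2$.
\end{proof}

Near the critical size, $d_{m+2}/d_m$ is about $x^{-2}=19.39\dots$ Thus $m$ alone cannot be used to bring $\kappa$ close to $1$, and this is the reason for introducing $k$.

\begin{lm}\label{lm:admissible}
There exists an admissible pair.
\end{lm}

\begin{proof}
Put $K=g^{1/8}$, $\varpi=2\log(1/x)=2.96\dots$ and $u_k=\log(2^gn_k/c_g)$. It suffices to find even integers $k\in[0,K]$ and $m$ with
\[
-\tfrac74\eta\le u_k-\tfrac m2\varpi\le-\tfrac54\eta .
\]
Indeed, Lemma~\ref{lm:numerics}(i),(ii) then show that $|m-\mu g|\le g^{1/4}$, and that $\log\kappa$ is within $2g^{-1/3}$ of $u_k-\frac m2\varpi$. We will show that the numbers $u_k$ meet every interval of length $\eta/2$ in $\RR/\varpi\ZZ$.

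The differences $\Delta_k\coloneqq u_{k+2}-u_k=\log\frac{(g+k)(g+k+1)}{(k+1)(k+2)}$ satisfy
\[
3/K\le\Delta_k-\Delta_{k+2}\le40/K\qquad\text{for }K/10\le k\le K .
\]
As $k$ runs through the even integers in $[K/10,K/2]$, the number $\Delta_k$ decreases by more than $3$, and so it crosses a multiple of $\varpi$. Let $k_0$ be the first even integer at or after the crossing. For integers $0\le t\le2\sqrt K$ we get
\[
\Delta_{k_0+2t}\equiv-\delta_t\pmod\varpi,\qquad 3t/K\le\delta_t\le40(t+1)/K .
\]
The sum of these $\delta_t$ exceeds $\varpi$, and each of them is at most $81g^{-1/16}<\eta/2$. Hence $u_{k_0+2t}$ goes around the whole circle in steps shorter than $\eta/2$.
\end{proof}

\section{Wronskians and their slopes}\label{sec:wronskians}
Let $k,m,L,L'$ be as in Section~\ref{sec:main}. Admissibility and Lemma~\ref{lm:numerics}(ii) give
\begin{equation}\label{eq:sizes}
2^gn_k\le d_m,\qquad n_kL\ge(1-4\eta)d_m,\qquad 0<L'\le4\eta\,d_m .
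\end{equation}
For $\mathbf f=(f_1,\dots,f_L)\in V^L$ and $\mathbf f'=(f'_1,\dots,f'_{L'})\in V_{m+2}^{L'}$, let $W(\mathbf f;\mathbf f')$ be the determinant, in the monomial basis of $J_m$, of the $d_m$ vectors
\[
\jet_m(z^\beta f_i)\quad(1\le i\le L,\ |\beta|=k),\qquad \jet_m(f'_i)\quad(1\le i\le L').
\]
It is a holomorphic function of $\tau$. The function $W_{S,S'}$ is the special case in which $\mathbf f=(\Theta_\sigma)_{\sigma\in S}$ and $\mathbf f'=(\Theta_a)_{a\in S'}$.

\subsection{The weight}

\begin{prop}\label{prop:weight}
The number $2w$ is an integer, and for every $\gamma\in\Sp(2g,\ZZ)$
\[
W(\mathbf f;\mathbf f')(\gamma\cdot\tau)^2=\det(C\tau+D)^{2w}\,W(\mathbf f|\gamma;\mathbf f'|\gamma)(\tau)^2 .
\]
\end{prop}

\begin{proof}
With $y=M^tz$ we have
\[
z^\beta f(\gamma\cdot\tau,z)=\det(M)^{1/2}\,e^{Q(y)}\,\bigl((M^t)^{-1}y\bigr)^\beta\,(f|\gamma)(\tau,y).
\]
The scalar factor contributes $\det(M)^{d_m/2}$ to the determinant. Multiplication by $e^Q$ induces a unipotent automorphism of $J_m$, and contributes nothing. The substitution $y=M^tz$ acts on $E_i$ with determinant $\det(M)^{in_i/g}$, where $in_i/g$ is an integer. Finally, for each of the $L$ functions $f_i$, replacing the basis $((M^t)^{-1}y)^\beta$ of $E_k$ by the basis $y^\beta$ contributes $\det(M)^{-kn_k/g}$. The exponents add up to $w$.
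\end{proof}

\subsection{The vanishing order}

\begin{prop}\label{prop:order}
For all $\mathbf f$ and $\mathbf f'$, the function $W(\mathbf f;\mathbf f')$ has order at least
\[
b\coloneqq\left(\tfrac18-\eta\right)d_m+\sum_{j\ge2}\lfloor j/2\rfloor\max\{0,\ d_{m-2j+1}-5\eta\,d_m\}.
\]
\end{prop}

\begin{proof}
We restrict to a ray $\tau(t)$ as in Section~\ref{sec:norm}. Along it, the term of index $\nu$ in a theta series is multiplied by $q^{\nu_g^2/4}$. Hence the Taylor coefficients of the $f_i'$ are bounded, and every $f\in V$ has an expansion
\[
f(\tau(t),z)=\sum_{j\in\ZZ}q^{j^2/4}e^{jz_g}\phi_j(z_1,\dots,z_{g-1})
\]
with $\phi_j$ independent of $t$. If $f$ lies in the span $V^-$ of the $\Theta_\sigma$ with $\sigma_g=1$, then only odd $j$ occur.

We may assume that the $f_i$ are linearly independent, since otherwise $W=0$. Changing the basis of their span multiplies $W$ by a non-zero constant. As $V^-$ has codimension $2^{g-1}$ in $V$, we may therefore assume that $L-2^{g-1}$ of the $f_i$ lie in $V^-$. We divide each of these by $q^{1/4}$. By \eqref{eq:sizes}, this extracts from $W$ a power of $q$ with exponent
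\[
\tfrac14n_k(L-2^{g-1})\ge\left(\tfrac18-\eta\right)d_m .
\]
After this division, the term of index $j$ in any $f_i$ carries a power of $q$ with exponent at least $\lfloor j^2/4\rfloor$. In particular, all entries of the new matrix are bounded.

For $j\ge2$ with $2j-1\le m$, consider the differential operator
\[
\calD_j\coloneqq\prod_{|i|<j}\left(\frac{\partial}{\partial z_g}-i\right),
\]
the product being over integers $i$. It is an odd polynomial of degree $2j-1$ in $\partial/\partial z_g$, so it induces a linear map $J_m\to J_{m-2j+1}$. This map is surjective: for an odd polynomial $h$ we can solve $\calD_jf=h$ in power series, and then take the even part of $f$. Its kernel $K_j\subset J_m$ thus has codimension $d_{m-2j+1}$, and $K_j\subset K_{j+1}$. We choose linear coordinates on $J_m$, independent of $t$, such that for every $j$ exactly $d_{m-2j+1}$ of them vanish on $K_j$. We use these coordinates as the rows of the matrix.

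Call a column \emph{good} if it comes from $z^\beta f_i$ with $\beta_g=0$. The number of other columns is $L'+Ln_{k-1}\le5\eta\,d_m$. If $\beta_g=0$, then $\calD_j$ commutes with multiplication by $z^\beta$, and it kills the terms of $f_i$ whose index has absolute value less than $j$. Hence the entry of a good column in a row that vanishes on $K_j$ is $O(q^{\lfloor j^2/4\rfloor})$.

Now expand the determinant as a sum over permutations. In each term, and for each $j$, at least $d_{m-2j+1}-5\eta\,d_m$ of the rows that vanish on $K_j$ are matched with good columns. Since $\lfloor j^2/4\rfloor=\sum_{i=2}^j\lfloor i/2\rfloor$, the proposition follows.
\end{proof}

\subsection{Non-vanishing}
The next theorem, a refined version of Theorem~\ref{thm:B}, will be proven in Section~\ref{sec:rank}.

\begin{thm}\label{thm:rank}
Let $(k,m)$ be any balanced pair, and let $r_0\coloneqq\lceil g^{1/5}\rceil$. For $\tau$ outside a proper analytic subset of $\HH_g$, the kernel of the map
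\[
\mathsf J_\tau\colon V\otimes E_k\longrightarrow J_m,\qquad f\otimes h\longmapsto\jet_m\bigl(h(z)f(\tau,z)\bigr)
\]
has dimension at most
\[
2^gn_k\left(\frac1{1+\kappa^{-1}+\dots+\kappa^{-r_0}}+e^{-g/800}\right).
\]
\end{thm}

The columns indexed by $\Sigma'$ serve to complete a basis of $J_m$.

\begin{lm}\label{lm:span}
For $\tau$ outside a proper analytic subset of $\HH_g$, the vectors $\jet_m(\Theta_a)$ with $a\in\Sigma'$ span $J_m$.
\end{lm}

\begin{proof}
It is enough to find one such $\tau$. Each $a\in\Sigma'$ is the unique shortest vector in $a+2\ZZ^g$. So for $\tau=itI$ and $t\to\infty$, the function $e^{\pi t|a|^2/2}\Theta_a$ tends to $e^{a^tz}$. The Taylor polynomials of degree $m$ of these exponentials span all polynomials of degree at most $m$, because no non-zero polynomial of degree at most $m$ vanishes on the grid $\Sigma'$. Hence their even parts span $J_m$.
\end{proof}

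\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(i) Modularity follows from Proposition~\ref{prop:weight} and Theorem~\ref{thm:transformation}. To prove non-vanishing, choose $\tau$ for which both Theorem~\ref{thm:rank} and Lemma~\ref{lm:span} apply. Since $\kappa^{r_0}\le e^{-\eta r_0}\le\exp(-g^{1/6})$, Lemma~\ref{lm:numerics}(ii) gives
\[
\dim\ker\mathsf J_\tau\le2^{g+1}\exp\left(-\tfrac12g^{1/6}\right)\le\eta\,2^g .
\]
Hence the vectors $\jet_m(z^\beta\Theta_\sigma)$ become linearly independent after at most $\eta2^g$ of them are deleted. The deleted vectors involve at most $\eta2^g$ characteristics $\sigma$, and we choose a set $S$ of $L$ characteristics that avoids them. By Lemma~\ref{lm:span} there is $S'$ with $W_{S,S'}(\tau)\ne0$.

A non-zero holomorphic function on $\HH_g$ cannot vanish at all purely imaginary matrices. At such matrices all the $\Theta_a^{(\alpha)}$, and thus all the $W_{S,S'}$, are real. Therefore the sum of squares $\Phi_g$ is not identically zero.

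(ii) By Proposition~\ref{prop:weight} and Theorem~\ref{thm:transformation}, every conjugate of $\Phi_g$ is a sum of squares of functions $W(\mathbf f;\mathbf f')$. So it has order at least $2b$ by Proposition~\ref{prop:order}, and $s(F_g)\le w/b$ by \eqref{eq:norm}. From \eqref{eq:Phi} and Lemma~\ref{lm:numerics} we get
\[
\frac w{d_m}\le\frac12+\frac mg<0.794,\qquad
\frac b{d_m}\ge\frac18+\frac{d_{m-3}}{d_m}-6\eta>0.125+0.0117-0.003=0.1337,
\]
where we used $x^3=0.01171\dots$ The quotient $0.794/0.1337$ is less than $5.94$.

(iii) As $g\to\infty$ we have $\eta\to0$, $m/g\to\mu$, and $d_{m-2j+1}/d_m\to x^{2j-1}$ for each fixed $j$. Thus $\limsup w/d_m\le\frac12+\mu$, and
\[
\liminf\frac b{d_m}\ge\frac18+\sum_{j\ge2}\lfloor j/2\rfloor x^{2j-1}=\frac18+\frac{x^3}{(1-x^2)(1-x^4)}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $k=0$. The quantity to be estimated is the smaller of the dimensions of the kernel and of the cokernel of $\mathsf J_\tau\colon V\to J_m$. Let $m_0$ be the largest even integer with $d_{m_0}\le2^g$. As $m$ grows, the dimension of the kernel does not increase and that of the cokernel does not decrease. So it suffices to treat $m=m_0$ and $m=m_0+2$. In both cases $(0,m)$ is balanced, by Lemma~\ref{lm:numerics}(i) and because $x^{-2}<20$. The claim now follows from Theorem~\ref{thm:rank}, since $\kappa^{-1}=d_m/2^g$ and
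\[
\frac1{1+\kappa^{-1}+\dots+\kappa^{-r_0}}\le\max\{0,1-\kappa^{-1}\}+\frac1{r_0+1}\,.\qedhere
\]
\end{proof}

\section{Matrices with random quadratic phases}\label{sec:random}
This section does not involve theta functions. We write $\|\cdot\|$ for the operator norm of a matrix, and $\|\cdot\|_2$ for its Hilbert--Schmidt norm.

\subsection{The moment estimate}
Let $p$ be an odd prime, $U=\FF_p^g$, and $\chi(t)=e^{2\pi it/p}$. Let $(\Psi_u)_{u\in U}$ be a family of real $N'\times N''$ matrices, and put $N=\max\{N',N''\}$. We view each of the $N'N''$ entries of $\Psi$ as a function on $U$. For $v=(a,b)\in U^2$ define $\rho(v)\ge0$ by
\[
\rho(v)^2\coloneqq\sum_{\psi,\psi'}\Bigl|\sum_{u\in U}\chi(b^tu)\,\psi(u+a)\,\psi'(u)\Bigr|^2,
\]
where $\psi$ and $\psi'$ run over the entries of $\Psi$.

\begin{df}\label{df:spread}
Let $r\ge1$ and $1/N\le\ep\le1$. The family $\Psi$ is \emph{$(r,\ep)$-spread} if
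\begin{itemize}
\item[(a)] its entries are even functions, pairwise orthogonal in $\ell^2(U)$, of squared norm $1/N$;
\item[(b)] $\|\Psi_u\|_2\le N^{-r}$ for all $u\in U$;
\item[(c)] $\rho(v)\le\ep$ for all but at most $\ep^2p^g$ elements $v\in U^2$.
\end{itemize}
\end{df}

Condition (a) implies that $\rho(v)\le1$ for all $v$, by Bessel's inequality. It also implies that, for square matrices $B$ of the appropriate size,
\begin{equation}\label{eq:contract}
\sum_u\Psi_uB\Psi_u^*=\frac{\tr B}N\,I,\qquad\sum_u\Psi_u^*B\Psi_u=\frac{\tr B}N\,I .
\end{equation}

Let $X$ be a uniformly distributed symmetric $g\times g$ matrix over $\FF_p$, and consider the random matrix
\[
G\coloneqq\frac1{\sqrt2}\sum_{u\in U}\chi(u^tXu)\,\Psi_u .
\]
Fix complex square matrices $B_1,\dots,B_{2r}$ with $\|B_i\|\le1$, of size $N'$ for odd $i$ and of size $N''$ for even $i$. Put $A_i(u)=B_i\Psi_u$ for odd $i$, and $A_i(u)=B_i\Psi_u^*$ for even $i$. By \eqref{eq:contract},
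\begin{equation}\label{eq:rowcol}
\sum_uA_i(u)A_i(u)^*\le I,\qquad\sum_uA_i(u)^*A_i(u)\le I .
\end{equation}

For a subspace $\ell\subset\FF_p^{2r}$, let $\ell^g$ be the set of $g\times2r$ matrices $(u_1,\dots,u_{2r})$ whose rows lie in $\ell$, and put
\[
\calT(\ell)\coloneqq\sum_{(u_i)\in\ell^g}\tr\bigl(A_1(u_1)\cdots A_{2r}(u_{2r})\bigr).
\]
For a pairing $\pi$ of $\{1,\dots,2r\}$, let $\ell_\pi$ be the subspace of vectors $c$ with $c_i=c_j$ for all $\{i,j\}\in\pi$. Recall that $\pi$ is \emph{non-crossing} if it can be emptied by successively removing pairs of adjacent elements; see \cite{NS}.

\begin{prop}\label{prop:moments}
If $\Psi$ is $(r,\ep)$-spread, then
\[
\Bigl|\,\EE\tr\bigl(B_1GB_2G^*\cdots B_{2r-1}GB_{2r}G^*\bigr)-\sum_{\pi\text{ non-crossing}}\calT(\ell_\pi)\Bigr|\le4p^{2r^2}\sqrt\ep\,N .
\]
\end{prop}

\subsection{Lagrangian subspaces and their trellises}\label{sec:trellis}
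We equip $\FF_p^{2r}$ with the split bilinear form $\sum_i(-1)^{i-1}c_ic_i'$. A subspace is \emph{isotropic} if the form vanishes identically on it. The maximal isotropic subspaces have dimension $r$ and satisfy $\ell=\ell^\perp$; we call them \emph{Lagrangian}.

Let $\ell$ be Lagrangian. Denote by $\ell_{\le i}$ and $\ell_{>i}$ the subspaces of vectors of $\ell$ supported on the first $i$ and on the last $2r-i$ coordinates, respectively. Since $\ell=\ell^\perp$, the projection of $\ell$ to $\FF_p^i$ is the orthogonal complement of $\ell_{\le i}$ there. Thus
\[
r-\dim\ell_{>i}=i-\dim\ell_{\le i}\,.
\]
Comparing this identity for $i-1$ and $i$, we see that exactly one of the following holds:
\begin{itemize}
\item $i$ is \emph{opening}: some vector of $\ell$ has its first non-zero coordinate at $i$;
\item $i$ is \emph{closing}: some vector of $\ell$ has its last non-zero coordinate at $i$.
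\end{itemize}
There are $r$ positions of each kind, and $\ell$ projects injectively to the coordinates of either kind.

Following the construction of the minimal trellis of a code \cite{For}, we define the spaces of \emph{states} and of \emph{edges}
\[
\mathsf S_i\coloneqq\ell/(\ell_{\le i}+\ell_{>i}),\qquad\mathsf E_i\coloneqq\ell/(\ell_{\le i-1}+\ell_{>i}).
\]
An edge in $\mathsf E_i$ has a source in $\mathsf S_{i-1}$, a target in $\mathsf S_i$, and a label $c_i\in\FF_p$. These maps give isomorphisms
\begin{align*}
\mathsf S_i=\mathsf E_i&\cong\mathsf S_{i-1}\times\FF_p&&\text{if $i$ is opening},\\
\mathsf S_{i-1}=\mathsf E_i&\cong\mathsf S_i\times\FF_p&&\text{if $i$ is closing}.
\end{align*}
Consequently there are $p^r$ paths from $\mathsf S_0=0$ to $\mathsf S_{2r}=0$, and their sequences of labels are exactly the vectors of $\ell$.

Let $M_i$ be the block matrix with block rows indexed by $\mathsf S_{i-1}^g$ and block columns indexed by $\mathsf S_i^g$, which has the block $A_i(u)$ for each edge in $\mathsf E_i^g$ with label $u\in U$, and zeros elsewhere. It is a direct sum of copies of the block row $(A_i(u))_{u\in U}$ if $i$ is opening, and of the corresponding block column if $i$ is closing. By \eqref{eq:rowcol} we obtain
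\begin{equation}\label{eq:trellis}
\calT(\ell)=\tr(M_1\cdots M_{2r}),\qquad\|M_i\|\le1 .
\end{equation}

\subsection{The error terms}

\begin{lm}\label{lm:nonmaximal}
Assume (a) and (b). If $\ell$ is isotropic of dimension $r'<r$, then $|\calT(\ell)|\le1$.
\end{lm}

\begin{proof}
Embed $\ell$ in a Lagrangian subspace. Among the opening positions of the latter we can choose $r'$ onto which $\ell$ projects bijectively, and likewise among its closing positions. We bound each trace by $\prod_i\|\Psi_{u_i}\|_2$. We apply the Cauchy--Schwarz inequality to the two chosen sets of factors, and (b) to the remaining factors, of which there are at least two. Since $\sum_u\|\Psi_u\|_2^2\le N$, this gives $|\calT(\ell)|\le N^{r'}N^{-2r}\le1$.
\end{proof}

\begin{lm}\label{lm:nonplanar}
Assume (a) and (c). Let $\ell$ be Lagrangian, and suppose that no non-zero vector of $\ell$ is supported on a set of the form $\{i,i+1\}$. Then $|\calT(\ell)|\le2\sqrt\ep\,N$.
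\end{lm}

\begin{proof}
Let $t$ be the first closing position, and put $Z=M_1\cdots M_t$. The matrix $M_{t+1}\cdots M_{2r}$ has $N'$ columns and norm at most $1$. So $|\calT(\ell)|\le\sqrt N\,\|Z\|_2$ by \eqref{eq:trellis}, and it suffices to show that $\|Z\|_2^2\le2\ep N$.

The space $\ell_{\le t}$ is spanned by one vector $c$. Let $t_0$ be its first non-zero position; by assumption $t_0\le t-2$. We have $\mathsf S_t\cong c^\perp/\langle c\rangle$, where $c^\perp\subset\FF_p^t$. The block of $Z$ at the class of $(u_1,\dots,u_t)\in(c^\perp)^g$ is
\[
\sum_{a\in U}A_1(u_1+c_1a)\cdots A_t(u_t+c_ta).
\]
For $v=(a,b)\in U^2$ define a linear map on matrices by
\[
\calF_{i,v}(C)\coloneqq\sum_u\chi(b^tu)\,A_i(u+a)\,C\,A_i(u)^* .
\]
We expand $\tr(ZZ^*)$, and detect the condition $\sum_i(-1)^{i-1}c_iu_i=0$ by averaging over the characters of $U$. This gives
\begin{equation}\label{eq:Z}
\|Z\|_2^2=p^{-g}\sum_{(a,b)\in U^2}\tr\bigl(\calF_{1,v_1}\circ\dots\circ\calF_{t,v_t}(I)\bigr),\qquad v_i\coloneqq c_i\bigl(a,(-1)^{i-1}b\bigr).
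\end{equation}
Note that $(a,b)\mapsto v_i$ is a bijection of $U^2$ whenever $c_i\ne0$.

If $B_i=I$, the matrix coefficients of $\calF_{i,v}$ are the inner sums in the definition of $\rho(v)$. Together with \eqref{eq:contract}, this shows that in general
\begin{equation}\label{eq:F}
\|\calF_{i,v}(C)\|_2\le\rho(v)\|C\|_2\le\|C\|_2,\qquad\calF_{i,0}(C)=\frac{\tr C}N\,B_iB_i^* .
\end{equation}
In particular, the maps with $i<t_0$ only multiply the right-hand side of \eqref{eq:Z} by a factor in $[0,1]$. To deal with the positions $t_0$ and $t$, put
\[
P_v\coloneqq\sum_u\chi(b^tu)A_{t_0}(u)^*A_{t_0}(u+a),\qquad Q_v\coloneqq\calF_{t,v}(I),
\]
so that $\tr\calF_{t_0,v}(C)=\tr(P_vC)$. We have $\|Q_v\|_2^2\le N$ by \eqref{eq:F}. By Plancherel's formula and \eqref{eq:rowcol},
\[
p^{-g}\sum_v\|Q_v\|_2^2=\sum_{u,u'}\|A_t(u')A_t(u)^*\|_2^2\le N,
\]
and in the same way $p^{-g}\sum_v\|P_v\|_2^2\le N$. As $t_0<t-1$, the Cauchy--Schwarz inequality and \eqref{eq:F} yield
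\[
\|Z\|_2^2\le\sqrt{N\,\Omega},\qquad\text{where}\quad\Omega\coloneqq p^{-g}\sum_{(a,b)}\|\calF_{t-1,v_{t-1}}(Q_{v_t})\|_2^2 .
\]
It remains to check that $\Omega\le2\ep^2N$.

Suppose that $c_{t-1}\ne0$. The terms with $\rho(v_{t-1})\le\ep$ contribute at most $\ep^2N$ to $\Omega$. By (c) there are at most $\ep^2p^g$ other terms, and they also contribute at most $\ep^2N$.

Suppose that $c_{t-1}=0$. Then \eqref{eq:F} and Plancherel's formula give
\[
N\,\Omega\le p^{-g}\sum_v|\tr Q_v|^2=\sum_{u,u'}\bigl|\tr\bigl(A_t(u')A_t(u)^*\bigr)\bigr|^2 .
\]
The last sum is the squared Hilbert--Schmidt norm of the Gram matrix of the family $(A_t(u))_{u\in U}$. This Gram matrix has rank at most $N^2$, and by (a) it has norm at most $1/N$. Hence $\Omega\le1/N\le\ep^2N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
The expectation of $\chi\bigl(\sum_i(-1)^{i-1}u_i^tXu_i\bigr)$ is $1$ if $\sum_i(-1)^{i-1}u_iu_i^t=0$, and it is $0$ otherwise. This condition says that the rows of $(u_1,\dots,u_{2r})$ span an isotropic subspace. Define integers $\mathsf m_\ell$, for isotropic $\ell$, by requiring that $\sum_{\ell'\supseteq\ell}\mathsf m_{\ell'}=1$ for all isotropic $\ell$. Then the expectation in the proposition equals
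\[
2^{-r}\sum_{\ell\text{ isotropic}}\mathsf m_\ell\,\calT(\ell).
\]
We have $\mathsf m_\ell=1$ for Lagrangian $\ell$. By induction, $\sum_\ell|\mathsf m_\ell|$ is at most the number of chains of isotropic subspaces. Each chain is contained in the flag defined by an ordered basis of a Lagrangian subspace, so this number is at most $2^{r+1}p^{2r^2}$.

Suppose that a Lagrangian $\ell$ contains a non-zero vector supported on $\{i,i+1\}$. By isotropy, the two entries of this vector agree up to sign, and $\ell$ is the direct sum of its span and of a Lagrangian subspace $\ell'$ in the other coordinates. Since $\Psi_{-u}=\Psi_u$, we can sum over $u_i$ using \eqref{eq:contract}. Thus $\calT(\ell)$ is $\tr(B_{i+1})/N$ times a sum of the same type $\calT(\ell')$, in which two of the matrices $B_j$ are replaced by their product. The factor has absolute value at most $1$.

We repeat this step as long as possible. All coordinates get removed exactly when $\ell$ is given by equations $c_i=\pm c_j$ along a non-crossing pairing $\pi$. For each $\pi$ there are $2^r$ such subspaces, and for each of them $\calT(\ell)=\calT(\ell_\pi)$. These subspaces give the main term. For every other isotropic $\ell$, Lemmas~\ref{lm:nonmaximal} and~\ref{lm:nonplanar} give $|\calT(\ell)|\le2\sqrt\ep\,N$, and the proposition follows.
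\end{proof}

\section{The rank of the jet map}\label{sec:rank}
In this section we prove Theorem~\ref{thm:rank}. Fix a balanced pair $(k,m)$ and a prime $p$ with $e^{\sqrt g}\le p\le2e^{\sqrt g}$. Put
\[
N'=d_{m-k},\qquad N''=2^g,\qquad\ep=e^{-g/300}.
\]
Then $2^g\le N\le21\cdot2^gn_k\le3^g$.

\subsection{Jets and Hermite functions}
Let $e_\alpha(\zeta)=(\pi^{|\alpha|}/\alpha!)^{1/2}\zeta^\alpha$. The Hermite functions $h_\alpha$ are defined by
\[
\sum_\alpha h_\alpha(y)e_\alpha(\zeta)=2^{g/4}\exp\left(-\pi|y|^2+2\pi y^t\zeta-\tfrac\pi2\zeta^t\zeta\right).
\]
They form a real orthonormal basis of $L^2(\RR^g)$, and for $0<t<1$ they satisfy Mehler's formula \cite[Section 1.7]{Fol}:
\begin{equation}\label{eq:mehler}
\sum_\alpha t^{|\alpha|}h_\alpha(y)h_\alpha(y')=\Bigl(\frac2{1-t^2}\Bigr)^{g/2}\exp\Bigl(-\frac\pi2\,\frac{1-t}{1+t}\,|y+y'|^2-\frac\pi2\,\frac{1+t}{1-t}\,|y-y'|^2\Bigr).
\end{equation}

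For $\sigma\in\Sigma$ and even $|\alpha|\le m-k$, we define a real even function on $U=\FF_p^g$ by
\[
\varphi_{\alpha\sigma}(u)\coloneqq\bigl(2/\sqrt p\bigr)^{g/2}\sum_{\substack{\nu\equiv\sigma\ (2)\\ \nu\equiv u\ (p)}}h_\alpha\bigl(\nu/\sqrt p\bigr).
\]
For a symmetric matrix $X$ with entries in $\{0,\dots,p-1\}$, put $\tau_X\coloneqq(2iI+4X)/p\in\HH_g$. Then $\exp(\frac{\pi i}2\nu^t\tau_X\nu)=\chi(\nu^tX\nu)e^{-\pi|\nu|^2/p}$. Hence, up to a non-zero constant factor independent of $\sigma$,
\begin{equation}\label{eq:jets}
\jet_{m-k}\Bigl(e^{-\pi\zeta^t\zeta/2}\,\Theta_\sigma\bigl(\tau_X,2\pi\zeta/\sqrt p\bigr)\Bigr)\quad\text{equals}\quad\sum_\alpha G^0_{\alpha\sigma}\,e_\alpha(\zeta),
\end{equation}
where $G^0=G^0(X)$ is the $N'\times N''$ matrix with entries
\[
G^0_{\alpha\sigma}\coloneqq\frac1{\sqrt{2N}}\sum_{u\in U}\chi(u^tXu)\,\varphi_{\alpha\sigma}(u).
\]

\begin{lm}\label{lm:spread}
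There is a family $\Psi=(\psi_{\alpha\sigma})$ which is $(r,\ep)$-spread for all $1\le r\le2r_0$, and such that $|\sqrt N\,\psi_{\alpha\sigma}(u)-\varphi_{\alpha\sigma}(u)|\le e^{-p/80}$ for all $\alpha,\sigma,u$.
\end{lm}

\begin{proof}
For $\xi=(\xi_1,\xi_2)\in\RR^{2g}$ put
\[
R_{\alpha\alpha'}(\xi)\coloneqq\int_{\RR^g}e^{2\pi i\xi_2^ty}\,h_\alpha(y+\xi_1)\,h_{\alpha'}(y)\,dy .
\]
Applying \eqref{eq:mehler} twice and evaluating the Gaussian integral, we find
\[
\sum_{\alpha,\alpha'\in\NN^g}t^{|\alpha|+|\alpha'|}|R_{\alpha\alpha'}(\xi)|^2=(1-t^2)^{-g}\exp\Bigl(-\pi\,\frac{1-t}{1+t}\,|\xi|^2\Bigr).
\]
We take $t=\sqrt x$, for which $\pi\frac{1-t}{1+t}>1$. Let $R(\xi)$ be the $N'\times N'$ matrix obtained by keeping the indices of even degree at most $m-k$. By Lemma~\ref{lm:numerics}(iii),
\begin{equation}\label{eq:R}
\|R(\xi)\|_2^2\le x^{-m}(1-x)^{-g}e^{-|\xi|^2}\le2^g\exp\bigl(2g^{1/4}-|\xi|^2\bigr).
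\end{equation}

For $v=(a,b)\in U^2$, let $\Gamma_v$ be the square matrix of size $N'N''$ with entries $\sum_u\chi(b^tu)\varphi_{\alpha\sigma}(u+a)\varphi_{\alpha'\sigma'}(u)$. Lift $a$ and $b$ to $\ZZ^g$. Such an entry equals
\[
\bigl(2/\sqrt p\bigr)^g\sum_j\ \sum_{\nu\equiv\sigma'\ (2)}e^{2\pi ib^t\nu/p}\,h_\alpha\Bigl(\frac{\nu+j}{\sqrt p}\Bigr)h_{\alpha'}\Bigl(\frac\nu{\sqrt p}\Bigr),
\]
where $j\in\ZZ^g$ is subject to $j\equiv a\ (p)$ and $j\equiv\sigma-\sigma'\ (2)$. By Poisson summation in $\nu$, this is
\[
\sum_j\sum_{l\in\ZZ^g}(-1)^{l^t\sigma'}R_{\alpha\alpha'}\Bigl(\frac j{\sqrt p},\ \frac b{\sqrt p}+\frac{\sqrt p}2\,l\Bigr).
\]
In other words, with $\Lambda\coloneqq\sqrt p\,\ZZ^g\times\frac{\sqrt p}2\ZZ^g$ we have
\[
\Gamma_v=\sum_{\xi\in v/\sqrt p+\Lambda}R(\xi)\otimes\Pi_\xi,
\]
where the $\Pi_\xi$ are signed permutation matrices of size $2^g$. For $v=0$, the term $\xi=0$ is the identity. By \eqref{eq:R}, the term of index $\xi$ has Hilbert--Schmidt norm at most $2^g\exp(g^{1/4}-|\xi|^2/2)$.

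A coset of $\Lambda$ has at most one point with $|\xi|<\sqrt p/4$. The sum of $e^{-|\xi|^2/2}$ over its other points is at most $e^{-p/64}\sum_\xi e^{-|\xi|^2/4}\le4^ge^{-p/64}$. It follows that
\[
\|\Gamma_0-I\|_2\le e^{-p/80}.
\]
It also follows that $\|\Gamma_v\|_2\le2^ge^{-g/250}$, unless the coset $v/\sqrt p+\Lambda$ meets the ball $|\xi|^2\le g/100$.

We count these exceptional $v$. Distinct $v$ give distinct cosets, and all the cosets lie in the lattice $\frac1{\sqrt p}\ZZ^g\times\frac1{2\sqrt p}\ZZ^g$, of covolume $(2p)^{-g}$. The cells of this lattice that meet our ball are contained in the ball $|\xi|^2\le g/99$. So the number of exceptional $v$ is at most
\[
(2p)^g\,\frac{(\pi g/99)^g}{g!}\le\Bigl(\frac{2\pi e}{99}\Bigr)^gp^g\le\ep^2p^g .
\]

Now we orthogonalize, by applying the real matrix $N^{-1/2}\Gamma_0^{-1/2}$ to the family $(\varphi_{\alpha\sigma})$. The resulting family $(\psi_{\alpha\sigma})$ satisfies (a). The $\ell^2$-distance from $\sqrt N\psi_{\alpha\sigma}$ to $\varphi_{\alpha\sigma}$ is at most $\|I-\Gamma_0^{1/2}\|\le e^{-p/80}$. For non-exceptional $v$ we have
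\[
\rho(v)=N^{-1}\bigl\|\Gamma_0^{-1/2}\Gamma_v\Gamma_0^{-1/2}\bigr\|_2\le2e^{-g/250}\le\ep,
\]
which proves (c). Finally, \eqref{eq:mehler} with $y=y'$ and $t=\frac13$ shows that $|h_\alpha(y)|\le3^ge^{-|y|^2}$ for $|\alpha|\le g$. Hence $|\varphi_{\alpha\sigma}(u)|\le9^gp^{-g/4}$, and so $\|\Psi_u\|_2\le p^{-g/5}\le N^{-2r_0}$. This proves (b).
\end{proof}

\subsection{The Marchenko--Pastur moments}
We give the polynomials in $\zeta$ the inner product in which the $e_\alpha$ are orthonormal. It is invariant under the unitary group $\mathrm U(g)$. The multiplication map $J_{m-k}\otimes E_k\to J_m$ has rank $d_m-d_{k-2}$. Let $P$ be the orthogonal projection of $J_{m-k}\otimes E_k$ onto the orthogonal complement of its kernel. Put $n\coloneqq2^gn_k$ and $c\coloneqq\kappa N/2^g$, and consider the Hermitian $n\times n$ matrix
\[
T=T(X)\coloneqq c\,(G^0\otimes I)^*P\,(G^0\otimes I),
\]
acting on $\CC^\Sigma\otimes E_k\cong V\otimes E_k$. Rescaling the variables and multiplying by a unit do not change the order of vanishing of a power series at the origin. Hence \eqref{eq:jets} gives
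\begin{equation}\label{eq:kernels}
\dim\ker T(X)=\dim\ker\mathsf J_{\tau_X}.
\end{equation}

Let $\mathsf M_r\coloneqq\sum_\pi\kappa^{\operatorname{ev}(\pi)}$. Here $\pi$ runs over the non-crossing pairings of $\{1,\dots,2r\}$, and $\operatorname{ev}(\pi)$ is the number of pairs whose smaller element is even.

\begin{lm}\label{lm:MP}
For $0\le r\le2r_0$ we have $|\EE\tr T^r-n\,\mathsf M_r|\le n\,e^{-g/700}$.
\end{lm}

\begin{proof}
The case $r=0$ is trivial. Let $G$ be the random matrix associated with the family $\Psi$ of Lemma~\ref{lm:spread}. Both $G$ and $G^0$ have norm at most $p^g$, and $\|G-G^0\|\le p^gNe^{-p/80}$. So replacing $G^0$ by $G$ changes $\tr T^r$ by at most $e^{g^2-p/80}$, which is negligible.

After this replacement, write $P$ as an $n_k\times n_k$ array of blocks acting on $J_{m-k}$. Each block has norm at most $1$, and $\tr T^r$ becomes $c^r$ times a sum of $n_k^r$ traces as in Proposition~\ref{prop:moments}. Since $c\le420n_k$, $N\le21n$ and $r\le3g^{1/5}$, the sum of the errors is at most
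\[
(cn_k)^r\cdot4p^{2r^2}\sqrt\ep\,N\le n\exp\bigl(20g^{9/10}-g/600\bigr)\le\tfrac12\,n\,e^{-g/700}.
\]

We reassemble the main terms, using that a cyclic shift preserves the set of non-crossing pairings. With $Y_u\coloneqq\sqrt c\,P(\Psi_u\otimes I)$, their sum is
\[
\sum_{\pi\text{ non-crossing}}\ \sum_{(u_i)\in\ell_\pi^g}\tr\bigl(Y_{u_1}^*Y_{u_2}\cdots Y_{u_{2r-1}}^*Y_{u_{2r}}\bigr).
\]
The partial trace of $P$ over $J_{m-k}$ commutes with the action of $\mathrm U(g)$ on the irreducible representation $E_k$. By Schur's lemma it is the scalar $(d_m-d_{k-2})/n_k=2^g/\kappa$. Therefore \eqref{eq:contract} gives
\[
\sum_uY_u^*Y_u=I,\qquad\sum_uY_uY_u^*=\kappa P .
\]
We remove adjacent pairs one at a time, using $PY_u=Y_u$. This shows that the pairing $\pi$ contributes $n\kappa^{\operatorname{ev}(\pi)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
The numbers $\mathsf M_r$ are the moments of the Marchenko--Pastur law with mean $1$ and variance $\kappa$, and we recall its orthogonal polynomials. Non-crossing pairings correspond to Dyck paths. Under this correspondence, $\kappa^{\operatorname{ev}(\pi)}$ is obtained by giving an up-step the weight $1$ if it starts at even height, and $\kappa$ if it starts at odd height. Grouping the steps in twos shows that the $\mathsf M_r$ are the moments of the Jacobi matrix with diagonal $1,1+\kappa,1+\kappa,\dots$ and off-diagonal entries $\sqrt\kappa$. Hence the polynomials
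\[
q_0=1,\qquad q_1=t-1,\qquad q_{i+1}=(t-1-\kappa)q_i-\kappa q_{i-1}
\]
are orthogonal for the linear functional $\mathsf M\colon t^r\mapsto\mathsf M_r$, and $\mathsf M(q_i^2)=\kappa^i$. By induction, $q_i(0)=(-1)^i$, and the absolute values of the coefficients of $q_i$ add up to at most $42^i$.

Put $D=\sum_{i=0}^{r_0}\kappa^{-i}$ and $\mathsf Q=D^{-1}\sum_{i=0}^{r_0}(-\kappa)^{-i}q_i$. Then $\mathsf Q(0)=1$ and $\mathsf M(\mathsf Q^2)=1/D$. Moreover, $\mathsf Q$ is a convex combination of the $\pm q_i$, so the absolute values of the coefficients of $\mathsf Q^2$ add up to at most $42^{2r_0}$. Since $T$ is Hermitian and $\mathsf Q$ is real, Lemma~\ref{lm:MP} gives
\[
\EE\dim\ker T\le\EE\tr\bigl(\mathsf Q(T)^2\bigr)\le n\bigl(D^{-1}+42^{2r_0}e^{-g/700}\bigr)\le n\bigl(D^{-1}+e^{-g/800}\bigr).
\]
By \eqref{eq:kernels}, the bound in Theorem~\ref{thm:rank} holds at some point $\tau_X$. The matrix of $\mathsf J_\tau$ is holomorphic in $\tau$, so the bound holds outside a proper analytic subset of $\HH_g$.
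\end{proof}

\end{document}
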